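\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\db}{\bar\partial}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Elliptic functions of degree three and\\ minimal surfaces of index three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Jacobi operator of an elliptic function of degree three has
at least four negative eigenvalues. This settles the classification of
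complete orientable immersed minimal surfaces of Morse index three in $\R^3$
among surfaces with more than one end, and among surfaces of genus at most
one: they are those of total curvature $-8\pi$. The proof twists the problem
by a family of flat connections and computes the winding number of a
determinant in two ways. Two one-ended cases, of genus two and three, remain
undecided.
\end{abstract}

\section*{Introduction}

The Morse index of a complete minimal surface in $\R^3$ counts the independent
compactly supported variations which decrease its area. All our surfaces are
connected, orientable and immersed. By a theorem of D.~Fischer-Colbrie
\cite{FC}, the index is finite exactly when the total curvature is finite. The
Gauss map then extends to a meromorphic function on a closed Riemann surface,
and the index depends on this function only.

It is a classical problem to list the surfaces of small index. The plane is
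the only stable one. F.~J.~L\'opez and A.~Ros \cite{LR} showed that index one
characterizes the catenoid and Enneper's surface. O.~Chodosh and D.~Maximo
\cite{CM1,CM2}, building on a method of Ros \cite{R}, proved that index two
never occurs and that no \emph{embedded} surface has index three. Immersed
surfaces of index three do exist. They include the surfaces of total curvature
$-8\pi$ \cite{MR,EK,CM1}, which L\'opez classified \cite{L}, and among which
the Chen--Gackstatter torus is the only one of positive genus. The question is
whether there are any others. The lower bound of \cite{CM2}, which is the best
result we know of in this direction, leaves three possibilities: genus one
with total curvature $-12\pi$ and up to three ends, and genus two or three
with a single end.

In this paper we eliminate the first possibility. It follows that a surface of
index three with at least two ends has genus zero and total curvature $-8\pi$,
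and that the Chen--Gackstatter torus is the only surface of genus one and
index three (Theorem~\ref{class}). We fall short of the complete
classification, since the two one-ended cases are not decided here.

The period conditions play no part in the argument. What we prove is that
\emph{every} elliptic function of degree three has index at least four,
whatever its branching and its nullity (Theorem~\ref{main}). For such a
function Ros's count gives the bound three with nothing to spare, so one more
test field is enough. We construct test fields which are quadratic in
quasi-periodic solutions of the Jacobi equation. To find these solutions we
let the multiplier run over the dual torus. If the index were three and no
extra test field existed, a section of a line bundle of degree two would have
a single singular point, with winding number six.

Several ingredients are borrowed. The count of \S\ref{count} is that of
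\cite{R,CM2}, written in terms of deformations of the Gauss map as in
M.~Karpukhin's work \cite{K}. The quadratic form of \S\ref{form} is a version
of the comparison between area and energy due to N.~Ejiri and M.~Micallef
\cite{EM}. The map $\Phi$ of Lemma~\ref{special} is the branched minimal
surface attached to a Jacobi field in \cite{MR,EK}. The field $Y(F)$ is an
infinitesimal form of the classical Moutard transformation. The use of
varying multipliers comes from the theory of spectral curves \cite{H}.

\section{The Jacobi operator of an elliptic function}

\subsection{Notations}

Let $\Sigma=\C/\Gamma$, with coordinate $z=x+iy$, and write
$\partial=\partial/\partial z$, $\db=\partial/\partial\bar z$. Integrals are
taken over a fixed period parallelogram, with Lebesgue measure normalized to
have mass one. A dot denotes the complex bilinear product on $\C^3$.

Let $g$ be an elliptic function of degree $d$ and $N:\Sigma\to S^2$ its
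composition with the inverse stereographic projection. Put
\[
e=\partial N\cdot\db N,\qquad
\LL=\partial\db+e=\tfrac14\big(\Delta+|\nabla N|^2\big),\qquad
Q(f)=-\int f\cdot\LL f ,
\]
where $f$ takes values in $\R$ or in $\R^3$. The \emph{index} $\ind g$ is the
number of negative eigenvalues of $-\LL$ on scalar functions. We have
$\LL N=0$.

In local computations we rotate the sphere so that $g$ is finite, and set
$\nu=\partial N/\partial g$ and $\rho=\nu\cdot\bar\nu=2(1+|g|^2)^{-2}$. Then
$\nu\cdot\nu=0$ and
\begin{equation}\label{frame}
\partial N=g'\nu,\qquad e=|g'|^2\rho,\qquad \partial(\nu/\rho)=0,\qquad
\db\nu=-\overline{g'}\rho N .
\end{equation}
The vector $\nu$ spans a smooth line bundle $T\subset\Sigma\times\C^3$. The
splitting $\C^3=T\oplus\C N\oplus\overline T$ is orthogonal for the Hermitian
product, and we write $p_T$ for the projection on $T$.

For a section $Z=u\nu$ of $T$, formulas (\ref{frame}) give $\partial Z\in T$
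and $\db Z\in T\oplus\C N$. We call $Z$ \emph{holomorphic} if
$\db Z\in\C N$, that is, if $u$ is holomorphic. Thus $T$ is the pull-back of
the tangent bundle of the Riemann sphere. It has degree $2d$, so its space $H$
of holomorphic sections has complex dimension $2d$, and $H^1(\Sigma,T)=0$.

\subsection{Counting vector-valued test fields}\label{count}

Let $\XX=\{\Re Z: Z\in H\}$, a real vector space of dimension $4d$. For a
holomorphic section $Z=u\nu$ we get from (\ref{frame})
\begin{equation}\label{LZ}
\LL Z=-\overline{g'}\,\partial(u\rho)\,N .
\end{equation}

\begin{lemma}\label{killing}
Let $Z$ be a holomorphic section of $T$ over $\C$, not necessarily periodic.
Then $\LL\Re Z=0$ if and only if $\Re Z=b\times N$ for some $b\in\R^3$.
\end{lemma}
\emph{Proof.} Away from the branch points, $\Re Z$ is locally the pull-back of
a conformal vector field of $S^2$. By (\ref{LZ}), $\LL\Re Z=0$ means that this
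field is divergence free, hence Killing. The local identity $\Re Z=b\times N$
extends by analyticity. The converse follows from $\LL N=0$. \bbox

The fields $b\times N$ belong to $\XX$, so $\LL\XX$ has dimension $4d-3$.

\begin{definition}
A smooth map $Y:\Sigma\to\R^3$ is \emph{admissible} if $\LL Y$ is everywhere
parallel to $N$, $Q(Y)\le0$, and $\LL Y\notin\LL\XX$.
\end{definition}

\begin{proposition}\label{ros}
We always have $3\ind g\ge4d-3$. If there is an admissible field, then
$3\ind g\ge4d-2$.
\end{proposition}
\emph{Proof.} Elements of $\XX$ are orthogonal to $N$, while their images under
$\LL$, as well as $\LL Y$, are parallel to $N$. Hence $Q\le0$ on
$\XX+\R Y+(\ker\LL)^3$. This space has dimension $4d-2+3\dim\ker\LL$, and a
space of $\R^3$-valued maps on which $Q\le0$ has dimension at most
$3\ind g+3\dim\ker\LL$. Omitting $Y$ gives the first claim. \bbox

\subsection{A finite-dimensional quadratic form}\label{form}

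For $h\in H$ let $Ph=\int h\in\C^3$, and let $G_h:\Sigma\to\C^3$ be the
solution of $\partial G_h=h-Ph$ with mean zero. We define a symmetric complex
bilinear form and a real quadratic form on $H$ by
\[
S(h,k)=\int k\cdot\db G_h=\int\partial G_k\cdot\db G_h,\qquad
q(h)=\Re S(h,h)-|Ph|^2 .
\]
The map $P$ is onto. Indeed, for $b\in\C^3\setminus\{0\}$ the section
$p_Tb=(b\cdot\bar\nu/\rho)\,\nu$ is holomorphic and nonzero, and
$\bar b\cdot P(p_Tb)=\int|p_Tb|^2>0$.

\begin{lemma}\label{qlemma}
If $q$ is positive definite on a real subspace of dimension $n$, then
$\ind g\ge n$.
\end{lemma}
\emph{Proof.} We first check that every smooth $F:\Sigma\to\R^3$ satisfies
\begin{equation}\label{QF}
Q(F\cdot N)=\|\partial F\|^2-2\|p_T\partial F\|^2 ,
\end{equation}
the norms being those of $L^2$. Write $F=fN+Z+\bar Z$ with $Z=u\nu$. The right
hand side is
\[
\int|\partial f-\bar ug'\rho|^2+\rho|\db u|^2-|fg'\nu+\partial Z|^2 .
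\]
Expanding, we find
\[
\int|\partial f|^2-ef^2+|\db Z|^2-|\partial Z|^2
-2\Re\partial\big(f\,Z\cdot\db N\big),
\]
which equals $Q(f)$.

Now write $G_h=F+iF'$ with $F,F'$ real. The three terms of
$h=Ph+\partial F+i\partial F'$ are orthogonal for the real $L^2$ product, and
$\Re S(h,h)=\|\partial F\|^2-\|\partial F'\|^2$. Since $h$ takes values in $T$,
it follows that
\[
q(h)=2\|\partial F\|^2-\|h\|^2,\qquad
\|\partial F\|^2=\Re\int\partial F\cdot\bar h\le\|p_T\partial F\|\,\|h\| .
\]
So $q(h)>0$ implies $2\|p_T\partial F\|^2>\|\partial F\|^2$, that is,
$Q(F\cdot N)<0$. As $F\cdot N$ is a real linear function of $h$, the lemma
follows. \bbox

\section{Construction of admissible fields}

\subsection{Special maps}

\begin{definition}
A smooth map $F:\C\to\C^3$ is \emph{special} if $\partial F\in T$ and
$\db F\in T\oplus\C N$ at every point.
\end{definition}

These conditions are linear. Constants and sections of $T$ are special. To a
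special map we attach
\[
\psi=F\cdot N,\qquad w=F-p_TF,\qquad Y(F)=2\Re(\bar\psi w)-|\psi|^2N,
\]
and, away from the branch points,
\[
\Phi=w+\frac{\db\psi}{e}\,\partial N .
\]
Note that $\Phi$ is linear in $F$, that $\Phi\cdot N=\psi$, and that $\Phi=F$
when $F$ is constant. For any complex function $f$ we write
$\sigma(f)=|\db f|^2-|\partial f|^2$.

\begin{lemma}\label{special}
Let $F$ be special. Then $\LL\psi=0$, $\partial\Phi=0$, and
\begin{gather}
\partial w=\psi\,\partial N,\qquad \db w=(\db\psi)N,\qquad
\partial\psi=g'\,w\cdot\nu, \label{dw}\\
Y(F)\cdot N=|\psi|^2,\qquad \LL Y(F)=\sigma(\psi)N. \label{LY}
\end{gather}
\end{lemma}
\emph{Proof.} The map $w$ is special, with $w\cdot\bar\nu=0$ and
$w\cdot N=\psi$. Differentiating these two relations and using (\ref{frame})
gives
\[
\partial w\cdot\bar\nu=g'\rho\psi,\quad \db w\cdot\bar\nu=0,\quad
\db w\cdot N=\db\psi,\quad \partial\psi=w\cdot\partial N,
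\]
whence (\ref{dw}). The identity $\db\partial w=\partial\db w$ now reads
$\LL\psi=0$. Since $\Phi=w+\db\psi\,\nu/(\overline{g'}\rho)$, we obtain
$\partial\Phi=\psi g'\nu-e\psi\nu/(\overline{g'}\rho)=0$. Finally,
\begin{align*}
\LL(\bar\psi w)&=\db|\psi|^2\,\partial N+\big(|\db\psi|^2-e|\psi|^2\big)N,\\
\LL(|\psi|^2N)&=2\Re\big(\db|\psi|^2\,\partial N\big)
+\big(|\partial\psi|^2+|\db\psi|^2-2e|\psi|^2\big)N,
\end{align*}
and (\ref{LY}) follows. \bbox

The next lemma serves to check the last condition of admissibility. Call a
real function on $\C$ \emph{negligible} if, near each branch point, it has the
form $\Re(g'\varphi)$ with $\varphi$ smooth. By (\ref{LZ}), $N\cdot\LL X$ is
negligible for every $X\in\XX$. By (\ref{dw}), so is $|\partial\psi|^2$.

\begin{lemma}\label{removable}
If $F$ is special and $|\db\psi|^2$ is negligible, then $\Phi$ extends to an
antiholomorphic map on the whole of $\C$.
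\end{lemma}
\emph{Proof.} Let $g'$ vanish to order $m$ at $z=0$. Suppose that the Taylor
series of $\db\psi$ begins in degree $j<m$. Then the part of degree $2j$ of
$|\db\psi|^2$ has positive mean on the unit circle, so it contains the monomial
$z^j\bar z^j$. But every monomial of a negligible function is divisible by
$z^m$ or by $\bar z^m$. Hence $\db\psi=O(|z|^m)$, so $\Phi$ is bounded near $0$
and its singularity is removable. \bbox

\subsection{Unitary multipliers}

\begin{proposition}\label{unitary}
Let $F$ be special, with $F(z+\gamma)=\chi(\gamma)F(z)$ for a unitary character
$\chi$ of $\Gamma$, possibly trivial. If $\partial F$ is a nonzero holomorphic
section of $T$, then $Y(F)$ is admissible.
\end{proposition}
\emph{Proof.} The field $Y(F)$ is periodic, and by (\ref{LY})
\[
Q(Y(F))=-\int|\psi|^2\sigma(\psi)=-\frac14\int\sigma(\psi^2)=0,
\]
because $\sigma(\psi^2)\,dx\wedge dy$ is a constant multiple of the
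differential of the periodic form $\psi^2\,d\bar\psi^2$.

Suppose that $\LL Y(F)\in\LL\XX$. Then $|\db\psi|^2$ is negligible, so $\Phi$
is antiholomorphic on $\C$. It is bounded, hence equal to a constant $a$, and
$a=0$ unless $\chi$ is trivial. Replacing $F$ by $F-a$ we may assume $\Phi=0$.
Then $\psi=0$ and $w=0$, so $F$ is a section of $T$. Since
$\db\partial F\in\C N$, we get
$\int|\partial F|^2=-\int\bar F\cdot\db\partial F=0$, a contradiction. \bbox

\subsection{Degenerate multipliers}

We need two more constructions, in which the character is infinitesimally
close to the trivial one.

\begin{proposition}\label{double}
Let $a_1,a_2\in\R^3$ be orthonormal. If there are special maps $F_1,F_2$ such
that $F_j-xa_j$ is periodic, then there is an admissible field.
\end{proposition}
\emph{Proof.} Put $n_j=a_j\cdot N$, $\varphi_j=\Re\psi_j$, and
\[
R=n_1a_2-n_2a_1=(a_1\times a_2)\times N,\qquad U=\varphi_1a_2-\varphi_2a_1 .
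\]
Then $\LL U=0$ and $U=xR+U_0$ with $U_0$ periodic. Write $R=\Re Z_0$ with
$Z_0\in H$. Since $H^1(\Sigma,T)=0$, there is a periodic section $Z_1$ of $T$
such that $Z=xZ_0+Z_1$ is holomorphic. Let $X=\Re Z=xR+X_0$. We claim that
$Y=U-X=U_0-X_0$ is admissible.

First, $\LL Y=-\LL X$ is parallel to $N$. If it belonged to $\LL\XX$, then $X$
would be periodic by Lemma~\ref{killing}, which it is not.

To compute $Q(Y)$, set $\ell(V)=\frac12\int V\cdot\partial_xR$. We have
$\LL U_0=-\frac12\partial_xR$, and $\LL X_0+\frac12\partial_xR$ is parallel to
$N$. Hence $Q(U_0,\,\cdot\,)=\ell$ and $Q(X_0)=\ell(X_0)$, so that
\begin{equation}\label{flux}
Q(Y)=\ell(Y)=-\frac14\int\big(R\cdot\partial_xY-Y\cdot\partial_xR\big).
\end{equation}
We treat the contributions of $U$ and $X$ separately.

By (\ref{dw}), the function $B_j=2a_j\cdot w_j-n_j\psi_j$ satisfies
$i\partial_yB_j=n_j\partial_x\psi_j-\psi_j\partial_xn_j$. Thus
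\[
R\cdot\partial_xU-U\cdot\partial_xR=-\partial_y\Im(B_1+B_2).
\]
Here $\Im B_j$ is periodic, because $a_j\cdot p_Ta_j=|p_Ta_j|^2$ is real.

Next, $Z\cdot\partial R=0$ and $R\cdot\db Z=0$. Hence
$R\cdot\partial_xZ-Z\cdot\partial_xR=(\partial-\db)(R\cdot Z)$, and
\[
R\cdot\partial_xX-X\cdot\partial_xR=\partial_y\Im(R\cdot Z).
\]
Here $\Im(R\cdot Z)$ is periodic, because $R\cdot Z_0=|Z_0|^2/2$ is real.
Therefore (\ref{flux}) vanishes. \bbox

\begin{proposition}\label{tangent}
Let $\kappa(t)=1-ct^2+O(t^4)$ be an even holomorphic function near $0$. Let
$F_t$ be a family of special maps, smooth in $(t,z)$ and holomorphic in $t$,
such that $F_0=a$ is a nonzero constant and
$\exp\big(-it(z+\kappa(t)\bar z)\big)F_t$ is periodic. If $\Re c\le0$, then
there is an admissible field.
\end{proposition}
\emph{Proof.} We take $t$ real, and let $Y$ be the coefficient of $t^2$ in the
Taylor expansion of $Y(F_t)$. A lattice translation multiplies $Y(F_t)$ by
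$1+O(t^3)$, so $Y$ is periodic. By (\ref{LY}), $\LL Y$ is parallel to $N$.

The Taylor coefficients $F^{(j)}$ of $F_t$ are special. Let $\psi^{(j)}$ and
$\Phi^{(j)}$ be the maps attached to them. By (\ref{dw}), and because
$\db\psi^{(0)}=\overline{g'}\,a\cdot\bar\nu$, the function $N\cdot\LL Y$
differs from $|\db\psi^{(1)}|^2$ by a negligible one. So if
$\LL Y\in\LL\XX$, then $\Phi^{(1)}$ is antiholomorphic on $\C$. It also
satisfies
\[
\Phi^{(1)}(z+\gamma)=\Phi^{(1)}(z)+i(\gamma+\bar\gamma)a
\qquad(\gamma\in\Gamma).
\]
Its derivative is therefore a constant $b$, with
$\bar\gamma b=i(\gamma+\bar\gamma)a$ for all $\gamma$. This is impossible since
$a\ne0$. Hence $\LL Y\notin\LL\XX$.

It remains to compute $Q(Y)$. For real $t,s$ put
\[
p=\psi_t\partial\psi_s-\psi_s\partial\psi_t,\qquad
r=\psi_t\db\psi_s-\psi_s\db\psi_t .
\]
The parallelogram law gives
\[
\sigma(\psi_t\psi_s)+|r|^2-|p|^2
=2|\psi_t|^2\sigma(\psi_s)+2|\psi_s|^2\sigma(\psi_t).
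\]
By (\ref{LY}) it follows that
\begin{equation}\label{coef}
4Q(Y)=\text{the coefficient of $t^2s^2$ in }
\int\big(|p|^2-|r|^2-\sigma(\psi_t\psi_s)\big).
\end{equation}
We write $\equiv$ for equality up to smooth multiples of $t^3$ and of $s^3$;
such terms do not affect this coefficient.

Each of $p$, $r$, $\psi_t\psi_s$ is a periodic function multiplied by
$\exp(Az+B\bar z)$, where
\[
A=i(t+s),\qquad B=i\big(t\kappa(t)+s\kappa(s)\big)\equiv-\bar A .
\]
Expand the three periodic functions in the characters
$e_\lambda=\exp(\lambda\bar z-\bar\lambda z)$ of $\Sigma$, where $\lambda$ runs
over the dual lattice $\Lambda$, and call the coefficients $p_\lambda$,
$r_\lambda$, $m_\lambda$. We have $|\exp(Az+B\bar z)|^2\equiv1$ and
$|B+\lambda|^2\equiv|A-\bar\lambda|^2$. By Parseval's formula,
\[
\int\sigma(\psi_t\psi_s)\equiv\sum_\lambda
\big(|B+\lambda|^2-|A-\bar\lambda|^2\big)|m_\lambda|^2\equiv0 .
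\]
The equations $\LL\psi_t=\LL\psi_s=0$ give $\db p+\partial r=0$, that is,
\[
(B+\lambda)p_\lambda+(A-\bar\lambda)r_\lambda=0 .
\]
Hence $\sum_{\lambda\ne0}(|p_\lambda|^2-|r_\lambda|^2)\equiv0$. All these
series converge rapidly together with their derivatives in $t$ and $s$.

Only the term $|p_0|^2(1-|B/A|^2)$ is left. Denote by $O_k$ terms of order at
least $k$ in $(t,s)$. Since $t\kappa(t)$ is odd, $B/A$ is analytic, and
\[
B/A=1-c(t^2-ts+s^2)+O_4 .
\]
Since $p_0$ is skew in $(t,s)$, we have $p_0=\mu(t-s)+O_2$ for some
$\mu\in\C$. The remaining term is thus
\[
2|\mu|^2(\Re c)(t-s)^2(t^2-ts+s^2)+O_5 ,
\]
and (\ref{coef}) yields $Q(Y)=2|\mu|^2\Re c\le0$. \bbox

\section{A family of flat connections}

\subsection{Twisted bilinear forms}

We now twist the form $S$ by the flat connections
$d+\alpha\,dz+\beta\,d\bar z$, which are unitary when $\alpha=-\bar\beta$. Let
$H_\beta$ be the space of periodic sections $h$ of $T$ with
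$(\db+\beta)h\in\C N$. It is the space of holomorphic sections of a line bundle
of degree $2d$. So the spaces $H_\beta$ form a holomorphic vector bundle of
rank $2d$ over $\C$, with $H_0=H$.

For $\bar\alpha\notin\Lambda$, $h\in H_\beta$ and $k\in H_{-\beta}$, set
\begin{equation}\label{Sab}
S_{\alpha,\beta}(h,k)=\int k\cdot(\db+\beta)(\partial+\alpha)^{-1}h
=\sum_{\lambda\in\Lambda}\frac{\beta+\lambda}{\alpha-\bar\lambda}\,
h_\lambda\cdot k_{-\lambda}.
\end{equation}
If $\beta=\zeta\alpha$ and $\alpha\to0$, this pairing tends to the following
form on $H$:
\[
S^\zeta(h,k)=S(h,k)+\zeta\,Ph\cdot Pk .
\]

\begin{lemma}\label{kernel}
\begin{enumerate}
\item[\rm(i)] Let $\bar\alpha\notin\Lambda$, and assume either that
$\alpha=-\bar\beta$ or that $\alpha$ and $\beta$ are small. If
$S_{\alpha,\beta}(h,\,\cdot\,)=0$, then
$F=\exp(\alpha z+\beta\bar z)(\partial+\alpha)^{-1}h$ is special.
\item[\rm(ii)] If $S^\zeta(h,\,\cdot\,)=0$, then $F=(z+\zeta\bar z)Ph+G_h$ is
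special.
\end{enumerate}
In both cases $\partial F$ is a holomorphic section of $T$, nonzero if
$h\ne0$.
\end{lemma}
\emph{Proof.} In case (i) we have $\partial F=\exp(\alpha z+\beta\bar z)h$,
which is holomorphic. Let $\eta=(\db+\beta)(\partial+\alpha)^{-1}h$, and write
its component in $\overline T$ as $\bar k'=(\eta\cdot\nu/\rho)\,\bar\nu$. We
must show that $k'=0$.

Since $(\partial+\alpha)\eta\in\C N$ and $\partial(\nu/\rho)=0$, we have
$k'\in H_{\bar\alpha}$. The hypothesis says that $\int k\cdot\bar k'=0$ for all
$k\in H_{-\beta}$. This pairing between $H_{-\beta}$ and $H_{\bar\alpha}$ is
nondegenerate when $\bar\alpha=-\beta$, and by continuity also when $\alpha$
and $\beta$ are small. So $k'=0$.

In case (ii), $\partial F=h$, and the same argument applies to $\eta=\db F$,
with $k'\in H$. \bbox

Choose a holomorphic frame $h_1(\beta),\dots,h_{2d}(\beta)$ of $H_\beta$ near
$\beta=0$, and let
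\[
D(\alpha,\zeta)=\det\Big(S_{\alpha,\zeta\alpha}
\big(h_i(\zeta\alpha),h_j(-\zeta\alpha)\big)\Big).
\]
By (\ref{Sab}), $D$ is holomorphic for $|\zeta|<2$ and $\alpha$ small, and
$D(0,\zeta)=\det S^\zeta$. It is even in $\alpha$, because
$S_{-\alpha,-\beta}(k,h)=S_{\alpha,\beta}(h,k)$.

\begin{lemma}\label{degree}
Suppose that there is no admissible field. Then, as $\beta$ runs once around a
small circle centered at $0$, the function $D(-\bar\beta,-\beta/\bar\beta)$
does not vanish and has winding number $2$.
\end{lemma}
\emph{Proof.} The maps $h\mapsto e_\lambda h$ from $H_\beta$ to
$H_{\beta-\lambda}$ turn the spaces $H_\beta$ into a vector bundle $\mathcal H$
over $\C/\Lambda$. This is the Fourier--Mukai transform of $T$. On an elliptic
curve, the transform of a line bundle of degree $n>0$ has rank $n$ and degree
$-1$ \cite{M}. The bundle $\mathcal H'$ with fibers $H_{-\beta}$ also has
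degree $-1$.

The pairings $S_{-\bar\beta,\beta}$ are compatible with these identifications.
Their determinant is therefore a section, defined away from $\beta=0$, of the
line bundle $(\det\mathcal H\otimes\det\mathcal H')^{-1}$, which has degree
$2$. By Lemma~\ref{kernel} and Proposition~\ref{unitary} this section has no
zero. So its winding number around $\beta=0$ is the degree of the bundle.
\bbox

\subsection{Elliptic functions of degree three}

\begin{theorem}\label{main}
Every elliptic function of degree three has index at least four.
\end{theorem}
\emph{Proof.} Assume that $d=3$ and $\ind g\le3$. By Proposition~\ref{ros}
there is no admissible field. By Lemma~\ref{qlemma}, the form $q$ has at most
three positive squares.

\smallskip
\emph{Step 1: $D(0,\zeta)$ is a cubic polynomial whose roots lie in the closed
unit disc.} The space $K=\ker P$ has complex dimension three. Let $K_0$ be the
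radical of the restriction of $S$ to $K$, and $n$ its complex dimension. On $K$
we have $q(h)=\Re S(h,h)$. So $K$ contains a real subspace $K_+$ of dimension
$3-n$ on which $q$ is positive definite, and $q\ge0$ on $K_+\oplus K_0$.

A nonzero $h\in K$ in the radical of $q$ on $H$ would satisfy
$S(h,\,\cdot\,)=0$. Then $G_h$ would be a periodic special map by
Lemma~\ref{kernel}, and Proposition~\ref{unitary} would give an admissible
field. So $K_+\oplus K_0$ meets the radical of $q$ trivially. Its real
dimension $3+n$ is therefore at most the number of positive squares of $q$.
Hence $n=0$.

Let $K^\perp$ be the orthogonal of $K$ for $S$. Then $H=K\oplus K^\perp$, and
$P$ identifies $K^\perp$ with $\C^3$. There $S$ is given by a complex symmetric
matrix $M$. The splitting is orthogonal for $q$ as well, and $q$ already has
three positive squares on $K$. Thus $\Re(a\cdot Ma)\le|a|^2$ for all
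$a\in\C^3$. By polarization, $M$ has operator norm at most one. The claim
follows, because $D(0,\zeta)$ is a nonzero multiple of $\det(\zeta+M)$.

\smallskip
Multiplying the coordinate $z$ by a constant of modulus one leaves $\LL$, $T$,
$H$ and $P$ unchanged, and rotates $\alpha$, $\beta$, $\zeta$ and $S$. When we
study a given root of modulus one, we may therefore assume that it is
$\zeta=1$.

\smallskip
\emph{Step 2: a root of modulus one is simple.} Suppose that $Ma=-a$. Since
$\|M\|\le1$, we also have $M^*a=-a$, and $M^*=\overline M$. So the eigenspace
reduces $M$ and is stable under conjugation. If the root $1$ were multiple,
this eigenspace would contain two real orthonormal vectors $a_1,a_2$. Take
$h_j\in K^\perp$ with $Ph_j=a_j/2$. Then $S^1(h_j,\,\cdot\,)=0$, so the maps
$xa_j+G_{h_j}$ are special. Proposition~\ref{double} gives an admissible field,
a contradiction.

\smallskip
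\emph{Step 3: a root of modulus one moves into the disc.} Let $1$ be a root.
It is simple and $D$ is even in $\alpha$, so the nearby zeros of $D$ form the
graph of an even holomorphic function
\[
\zeta_*(\alpha)=1+c\alpha^2+O(\alpha^4).
\]
Along this graph the pairing has corank one. Its kernel is spanned by a vector
$h(\alpha)\in H_{\alpha\zeta_*(\alpha)}$ which depends holomorphically on
$\alpha$. We have $h(0)\in K^\perp$, so $Ph(0)\ne0$. By Lemma~\ref{kernel} the
maps
\[
\exp\big(\alpha(z+\zeta_*(\alpha)\bar z)\big)\,
\alpha(\partial+\alpha)^{-1}h(\alpha)
\]
are special. They extend holomorphically to $\alpha=0$, with the constant value
$Ph(0)$. Applying Proposition~\ref{tangent} with $\alpha=it$, we conclude that
$\Re c>0$.

Now let $|\alpha|=\varepsilon$ be small, and $\zeta=-\bar\alpha/\alpha$. We
claim that
\begin{equation}\label{homotopy}
\zeta-\tau\,\zeta_*(\alpha)\ne0\qquad\text{for }0\le\tau\le1 .
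\end{equation}
Otherwise the unit complex number $\zeta$ has the same argument as
$\zeta_*(\alpha)$, so $\zeta=1+O(\varepsilon^2)$. Then
$\alpha^2=-\varepsilon^2/\zeta=-\varepsilon^2+O(\varepsilon^4)$, and
\[
|\zeta_*(\alpha)|=1-\varepsilon^2\Re c+O(\varepsilon^4)<1 .
\]
This contradicts $|\zeta|=1$. Note that (\ref{homotopy}) is unaffected by
rotations of the coordinate.

\smallskip
\emph{Step 4: the winding number.} Let $\beta$ run around a small circle, with
$\alpha=-\bar\beta$ and $\zeta=\beta/\alpha$. Then $\zeta$ runs twice around
the unit circle. Factor out of $D$ one term $\zeta-\zeta_*(\alpha)$ for each
root of modulus one. By (\ref{homotopy}), each such term has the same winding
number as $\zeta$, namely $2$.

The remaining factor is holomorphic. At $\alpha=0$ it is a polynomial in
$\zeta$ whose roots are the other roots of $D(0,\zeta)$, all in the open disc.
For a small enough circle, each of these contributes $2$ as well. The winding
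number of $D$ is therefore $6$, which contradicts Lemma~\ref{degree}. \bbox

\begin{corollary}
An elliptic function of degree $d\ge3$ has index at least $d+1$.
\end{corollary}
\emph{Proof.} For $d\ge4$, Proposition~\ref{ros} gives
$3\ind g\ge4d-3>3d$. The case $d=3$ is the theorem. \bbox

\section{Minimal surfaces of index three}

\subsection{Known constraints}

Let $\mathcal M$ be a nonflat complete orientable minimal surface of finite
index, immersed in $\R^3$. We use the following facts.
\begin{enumerate}
\item[(a)] $\mathcal M$ is conformally a closed surface of genus $\mathrm g$
with finitely many punctures. Its Gauss map extends to a meromorphic function
of some degree $d$, its total curvature is $-4\pi d$, and its Morse index is
the index of that function \cite{FC,O}.
\item[(b)] Let $d_1,\dots,d_r$ be the multiplicities of the ends, and
$m=\sum(d_j+1)$. Then $2d=2\mathrm g-2+m$ \cite{JM}. In particular $m$ is even.
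We have $m\ge4$, since by the monotonicity formula only the plane has a single
end of multiplicity one.
\item[(c)] $3\ind\mathcal M\ge2\mathrm g+2m-5$ \cite{CM2}.
\item[(d)] If $\mathcal M$ has exactly two ends, both of multiplicity one, it
is a catenoid \cite{S}.
\item[(e)] If $\mathrm g=1$ and $d=2$, then $\mathcal M$ is the
Chen--Gackstatter torus \cite{L}.
\item[(f)] If $d=1$ the index is one, and if $d=2$ it is three
\cite{MR,EK}; see also \cite{CM1}.
\end{enumerate}

\subsection{The possible cases}

\begin{theorem}\label{class}
Let $\mathcal M$ be a complete orientable minimal surface immersed in $\R^3$.
\begin{enumerate}
\item[\rm(i)] If $\mathcal M$ has at least two ends, it has index three if and
only if it has genus zero and total curvature $-8\pi$.
\item[\rm(ii)] If $\mathcal M$ has genus one, it has index three if and only if
it is the Chen--Gackstatter torus.
\item[\rm(iii)] If $\mathcal M$ has index three and its total curvature is not
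$-8\pi$, then it has genus two or three and a single end, of multiplicity
three.
\end{enumerate}
\end{theorem}
\emph{Proof.} If the index is three, then $\mathrm g+m\le7$ by (c). By (b),
only the following cases can occur.
\begin{itemize}
\item $m=6$ and $\mathrm g=0$. Then $d=2$.
\item $m=6$ and $\mathrm g=1$. Then $d=3$, which Theorem~\ref{main} excludes.
\item $m=4$ and $\mathrm g=0$. Then $d=1$, which (f) excludes.
\item $m=4$ and $1\le\mathrm g\le3$. By (d) there is a single end, of
multiplicity three. If $\mathrm g=1$ then $d=2$, and (e) applies.
\end{itemize}
This proves (iii) and the direct implications in (i) and (ii). The converse
implications are contained in (f). \bbox

We do not know whether the surfaces allowed by (iii) exist. Our proof does not
extend to them. It uses the invertibility of $\partial$ twisted by a nontrivial
unitary character, and this holds only in genus one.

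\end{document}
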